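# Realizing commutative semigroups by direct sums over any ring that is not pure semisimple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a ring that is not left pure semisimple. We prove in ZFC that every commutative semigroup embeds, together with its divisibility relation, in the semigroup of isomorphism classes of left $R$-modules. For a semigroup of size at most $\nu$, with $\nu$ infinite, the number of generators of the modules can be any cardinal $\lambda\ge\nu^{++}$, whatever the size of $R$. In particular, Kaplansky's first two test problems and the cube problem have negative answers already for $\aleph_2$-generated $R$-modules.

## 1. Introduction

Rings are associative and, unless stated otherwise, unital. $R$-modules are left modules. We work in ZFC.

A ring $R$ is *left pure semisimple* if every $R$-module is pure-injective. Such a ring is left artinian, and each of its modules is, in an essentially unique way, a direct sum of indecomposable modules of finite length [P, §4.5.1]. We study how badly direct sums behave over all other rings.

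**Previous results.** Shelah [S1] proved non-decomposition theorems over an arbitrary ring that is not left pure semisimple, using diamond principles. The best general result I know is due to Asgharzadeh, Golshani and Shelah [AGS]. For every such ring $R$, every cardinal of the form
$$\lambda=(\mu^{\aleph_0})^+>|R|$$
and every $b\ge2$, they obtain in ZFC a module $M$ of cardinality $\lambda$ such that $M^n\cong M$ if and only if $n\equiv1\pmod b$. In the same cardinals they obtain eventually periodic sequences of powers, and failures of cancellation and of the Schröder–Bernstein property.

More is known over special rings. For abelian groups, see Corner [C], Eklof–Shelah [ES] and Göbel–Herden–Shelah [GHS]. Arbitrary conical commutative monoids are realized by projective modules over rings built for the purpose [B2, AG]. Outside module theory, Ketonen [K] realized every countable commutative semigroup by products of countable Boolean algebras.

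Our main result holds for every ring that is not left pure semisimple and every commutative semigroup.

**Theorem 1.** *Let $R$ be a ring that is not left pure semisimple. Let $\nu$ be an infinite cardinal, $(S,+)$ a commutative semigroup with $|S|\le\nu$, and $\lambda\ge\nu^{++}$ any cardinal. There are $R$-modules $M_s$ $(s\in S)$, each of cardinality $\lambda+|R|$ and generated by $\lambda$ elements but no fewer, such that for all $s,t\in S$:*

1. *$M_s\oplus M_t\cong M_{s+t}$;*
2. *$M_s\cong M_t$ if and only if $s=t$;*
3. *$M_s$ is isomorphic to a direct summand of $M_t$ if and only if $t=s$ or $t\in s+S$.*

This improves the results of [AGS] in three ways.

* All commutative semigroups are realized, together with the direct summand relation.
* For countable $S$, every cardinality $\ge|R|+\aleph_2$ occurs. This includes singular cardinals, cardinals below the continuum, and $|R|$ itself when $|R|\ge\aleph_2$.
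* For countable $S$, $\aleph_2$ generators suffice over every $R$. The modules of [AGS] need more than $|R|+2^{\aleph_0}$ generators.

Taking the cyclic semigroup of index $a$ and period $b$ gives the following.

**Corollary 2.** *Let $R$ be as above, let $\lambda\ge\aleph_2$, and let $a,b\ge1$ be integers. There is a $\lambda$-generated module $M$ of cardinality $\lambda+|R|$ such that, for $1\le m<n$,*
$$M^m\cong M^n\iff m\ge a\ \text{ and }\ b\mid n-m .$$

**Corollary 3.** *Each of the following statements about $\aleph_2$-generated $R$-modules is equivalent to $R$ being left pure semisimple:*

* *two modules that are isomorphic to direct summands of each other are isomorphic;*
* *$M^2\cong N^2$ implies $M\cong N$;*
* *$M\cong M^3$ implies $M\cong M^2$.*

*Proof.* Over a left pure semisimple ring, compare the multiplicities of indecomposable summands. Over any other ring, Theorem 1 with $S=\mathbb Z/2$ refutes all three statements. ∎

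We deduce Theorem 1 from a transfer theorem. Unadorned tensor products are over $\mathbb Z$.

**Theorem 4.** *Let $R,\nu,\lambda$ be as in Theorem 1. Let $A$ be a ring, not necessarily unital, with $|A|\le\nu$. Let $\mathcal P$ be the class of right $A$-modules whose additive group is free of rank at most $\nu$. There are $R$-modules $M(P)$ $(P\in\mathcal P)$, each of cardinality $\lambda+|R|$ and generated by $\lambda$ elements but no fewer, with these properties.*

1. *If $P''\cong P\oplus P'$, then $M(P'')\cong M(P)\oplus M(P')$.*
2. *If $M(P)$ is isomorphic to $M(P')$, or to a direct summand of it, then for some division ring $D$ the same relation holds between the right $A\otimes D$-modules $P\otimes D$ and $P'\otimes D$.*

**Method.** Reducing non-isomorphism to the unsolvability of equations in an auxiliary ring is the strategy of [S1, ES, AGS]. Gluing copies of a countable direct system along ladders is also a known construction; see [ES] and [HT, §5].

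Our proof uses no black box and never enumerates homomorphisms. Section 2 produces a direct system whose endomorphisms have residues in division rings, which removes the dependence on $|R|$. Sections 3 and 4 use club guessing to make given homomorphisms triangular along one ladder. Section 5 encodes $A$-modules in the data that triangular maps preserve. Section 6 chooses $A$.

Throughout, "almost all" means all but finitely many, and "$\kappa$-generated" means generated by at most $\kappa$ elements. We fix a ring $R$ that is not left pure semisimple.

## 2. A direct system with residues in division rings

Let $N_0\to N_1\to\cdots$ be a direct system of modules with limit $L$. For $z\in N_m$ and $n\ge m$, write $z_n$ for the image of $z$ in $N_n$. An element $z\in L$ likewise determines elements $z_n\in N_n$, up to finitely many $n$.

Let $\mathcal E$ be the set of $e\in\operatorname{End}_R(L)$ for which there are $e_n\in\operatorname{End}_R(N_n)$ such that
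$$\text{for every } z\in L,\qquad (ez)_n=e_n(z_n)\ \text{ for almost all } n .$$
This is a unital subring of $\operatorname{End}_R(L)$.

**Lemma 5.** *There are a direct system $(N_n)$ of finitely generated modules, an element $u\in N_0$, division rings $D_k$ $(k<\omega)$, and a unital ring homomorphism*
$$\rho:\mathcal E\to\mathbb D:=\prod_kD_k\Big/\bigoplus_kD_k$$
*with the following property.*

$(*)$ *Let $e\in\mathcal E$ and $X\subseteq\omega$. Suppose that for almost all $k\in X$ there is a homomorphism $b_k:N_{2k+1}\to N_{2k}$ with $(eu)_{2k}=b_k(u_{2k+1})$. Then $\rho(e)_k=0$ for almost all $k\in X$.*

*In particular, $eu=0$ implies $\rho(e)=0$.*

*Proof.* We first note a way to refine chains. Let $C_0\subsetneq C_1\subsetneq\cdots$ be finitely generated submodules of a module. Put $I_{2k+1}=C_{k+1}$, and let $I_{2k}$ be a maximal submodule of $C_{k+1}$ containing $C_k$. Then $(I_n)$ is an ascending chain and each $I_{2k+1}/I_{2k}$ is simple.

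*Case 1: $R$ is not left noetherian.* Choose such a chain $(I_n)$ of left ideals, with union $I$. Put
$$N_n=R/I_n,\qquad u=1+I_0,\qquad D_k=\operatorname{End}_R(I_{2k+1}/I_{2k}).$$
Let $e\in\mathcal E$ and write $eu=a+I$. For large $n$ we have $e_n(u_n)=a+I_n$, so $I_na\subseteq I_n$. For large $k$, let $\rho(e)_k$ be induced by right multiplication by $a$.

If $a\in I$, then $Ra\subseteq I_{2k}$ for large $k$. So $\rho$ is well defined, and it is a unital ring homomorphism. If $a+I_{2k}=b_k(u_{2k+1})$, then $I_{2k+1}a\subseteq I_{2k}$. This proves $(*)$.

*Case 2: $R$ is left noetherian but not left artinian.* Let $\bar R$ be the quotient of $R$ by its prime radical. That radical is nilpotent, so $R$ has a finite filtration by finitely generated $\bar R$-modules. Hence $\bar R$ is not left artinian.

By Goldie's theorem, $\bar R$ has a semisimple classical left quotient ring $Q$. Since $Q\ne\bar R$, some regular $c\in\bar R$ has $c^{-1}\notin\bar R$. The chain $\bar Rc^{-n}$ is then strictly ascending. Refining it gives finitely generated modules
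$$\bar R\subseteq N_0\subseteq N_1\subseteq\cdots\subseteq Q$$
with each $N_{2k+1}/N_{2k}$ simple. Put $u=1$ and $D_k=\operatorname{End}_R(N_{2k+1}/N_{2k})$.

If $\bar R\subseteq N\subseteq Q$, every homomorphism $h:N\to Q$ is determined by $h(1)$. Indeed, for $q\in N$ choose a regular $d\in\bar R$ with $dq\in\bar R$. Then $dh(q)=dq\,h(1)$, so $h(q)=qh(1)$.

Consequently, each $e\in\mathcal E$ restricts to $e_n$ on $N_n$ for large $n$. Let $\rho(e)_k$ be the induced endomorphism of $N_{2k+1}/N_{2k}$. This defines a unital ring homomorphism. If $eu=b_k(u)$, then $e$ agrees with $b_k$ on $N_{2k+1}$ and so maps it into $N_{2k}$. This proves $(*)$.

*Case 3: $R$ is left artinian.* We use two standard facts about the modular lattice of pp formulas in one free variable [P, §§1.2.2, 4.5.1].

* Its elements are the formulas $\chi_{C,c}$, for $C$ finitely presented and $c\in C$, given by $\chi_{C,c}(X)=\{h(c):h\in\operatorname{Hom}_R(C,X)\}$.
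* It satisfies the descending chain condition if and only if $R$ is left pure semisimple.

Call $(C,c)$ *deep* if the descending chain condition fails below $\chi_{C,c}$. Then $(R,1)$ is deep.

Suppose $(C,c)$ is deep. Write $C=\bigoplus C_i$ as a finite sum of indecomposables, with $c=(c_i)$. Then $\chi_{C,c}=\sum\chi_{C_i,c_i}$. In a modular lattice, the descending chain condition below two elements implies the same condition below their join. So some $(C_i,c_i)$ is deep.

We can therefore choose deep pairs $(N_n,u_n)$ recursively, with $N_n$ indecomposable of finite length and with the formulas $\chi_{N_n,u_n}$ strictly decreasing. Each $u_n$ is nonzero. There are homomorphisms $g_n:N_n\to N_{n+1}$ with $g_n(u_n)=u_{n+1}$, and none is an isomorphism. Put $u=u_0$.

Let $D_k$ be the residue division ring of the local ring $\operatorname{End}_R(N_{2k})$, and let $\rho(e)_k$ be the residue of $e_{2k}$. For large $k$, two choices of $e_{2k}$ agree on $u_{2k}\neq0$, so their difference is a nonunit. Thus $\rho$ is a well-defined unital ring homomorphism.

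Under the hypothesis of $(*)$, the map $e_{2k}-b_kg_{2k}$ kills $u_{2k}$ for almost all $k\in X$, so it is a nonunit. The map $b_kg_{2k}$ is also a nonunit. Otherwise $g_{2k}$ would be a split embedding into an indecomposable module, hence an isomorphism. So $e_{2k}$ has residue zero. ∎

Fix these data for the rest of the paper.

## 3. One ladder

Fix an integer $r\ge1$. A *pattern* $\mathbf V$ consists of free abelian groups $V,V^\circ$ and homomorphisms
$$\theta_{k,i}:V\to V^\circ\qquad(k<\omega,\ 1\le i\le r)$$
such that, for each $x\in V$, the set of all values $\theta_{k,i}(x)$ is finite. Its *rank* is the larger of the ranks of $V$ and $V^\circ$. Isomorphisms and direct sums of patterns are defined componentwise. Primes denote objects attached to a second pattern $\mathbf V'$.

Let $\mathcal U$ be a nonprincipal ultrafilter on $\omega$. The ultraproduct $D_{\mathcal U}=\prod D_k/\mathcal U$ is a division ring and a quotient of $\mathbb D$. Let $\theta_{\mathcal U,i}(x)$ be the value of $\theta_{k,i}(x)$ for $\mathcal U$-most $k$. This defines a homomorphism $\theta_{\mathcal U,i}:V\to V^\circ$.

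A right $\mathbb D$-linear map $\Phi:V\otimes\mathbb D\to V'\otimes\mathbb D$ induces a map $\Phi_{\mathcal U}:V\otimes D_{\mathcal U}\to V'\otimes D_{\mathcal U}$. Call $\Phi$ *admissible* if, for all nonprincipal $\mathcal U$, all $i$ and all $x\in V$,
$$\theta_{\mathcal U,i}(x)=0\quad\Longrightarrow\quad(\theta'_{\mathcal U,i}\otimes1)\,\Phi_{\mathcal U}(x\otimes1)=0 .$$

We now attach an $R$-module to each pattern. Partially order $\Omega=\omega\times\{0,\dots,r+1\}$ as follows. Put $(k,i)<(k',i')$ whenever $k<k'$. Within block $k$, the element $(k,0)$ is least, $(k,r+1)$ is greatest, and the other $r$ elements are pairwise incomparable. Write $s_{2k}=(k,0)$ and $s_{2k+1}=(k,r+1)$. Each $s_n$ is comparable with every element of $\Omega$. Put
$$T_{s_n}=N_n\otimes V,\qquad T_{(k,i)}=N_{2k}\otimes V^\circ\quad(1\le i\le r),\qquad T=\bigoplus_{s\in\Omega}T_s .$$

Define $\tau_m:N_m\otimes V\to\prod_sT_s$ by giving $\tau_m(z\otimes x)$ the coordinates

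* $z_n\otimes x$ at $s_n$, for $n\ge m$;
* $z_{2k}\otimes\theta_{k,i}(x)$ at $(k,i)$, for $2k\ge m$ and $1\le i\le r$;
* $0$ at every $s<s_m$.

Let $Y=T+\sum_m\operatorname{im}\tau_m$. For $n\ge m$ we have
$$\tau_m(z\otimes x)-\tau_n(z_n\otimes x)\in\bigoplus_{s<s_n}T_s.\tag{1}$$
So the maps $\tau_m$ induce a surjection $L\otimes V\to Y/T$. Reading the coordinates at the $s_n$ shows that it is injective. We identify $Y/T$ with $L\otimes V$. If $y\in Y$ has class $w\in L\otimes V$, then for almost all $n$ and $k$,
$$y(s_n)=w_n,\qquad y(k,i)=(1\otimes\theta_{k,i})(w_{2k})\quad(1\le i\le r).\tag{2}$$

Call an $R$-homomorphism $\varphi:Y\to Y'$ *triangular* if $\varphi(T_t)\subseteq\bigoplus_{s\le t}T'_s$ for every $t\in\Omega$. Such a map has the following property:
$$\text{if } y-\tilde y\in T\text{ vanishes at every }t\ge s,\text{ then }(\varphi y)(s)=(\varphi\tilde y)(s).\tag{3}$$

**Lemma 6.** *To every triangular $\varphi:Y\to Y'$ one can assign an admissible map $\varphi^\flat:V\otimes\mathbb D\to V'\otimes\mathbb D$. The assignment preserves sums, composites and identities. Moreover, $\varphi^\flat=0$ if $\varphi(Y)\subseteq T'$ or if $\varphi(T)=0$.*

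*Proof.* The map $\varphi$ induces $\bar\varphi:L\otimes V\to L\otimes V'$. For $x\in V$ and $\xi\in\operatorname{Hom}(V',\mathbb Z)$, define $e^\varphi_{\xi,x}\in\operatorname{End}_R(L)$ by
$$e^\varphi_{\xi,x}(z)=(1\otimes\xi)\,\bar\varphi(z\otimes x).$$

*These maps lie in $\mathcal E$.* For $z\in N_n$ put
$$e_n(z)=(1\otimes\xi)\big((\varphi\tau_n(z\otimes x))(s_n)\big).$$
If $z\in N_m$ and $n\ge m$, then (1) and (3) give
$$e_n(z_n)=(1\otimes\xi)\big((\varphi\tau_m(z\otimes x))(s_n)\big).$$
By (2), this equals $(e^\varphi_{\xi,x}z)_n$ for almost all $n$.

*Definition of $\varphi^\flat$.* Fix a basis of $V'$, with coordinate functionals $b^*$. For each $x\in V$ there is a finite subset $B_x$ of this basis with
$$\bar\varphi(u\otimes x)=\sum_{b\in B_x}e^\varphi_{b^*,x}(u)\otimes b.\tag{4}$$
Put $\varphi^\flat(x\otimes1)=\sum_{b\in B_x}b\otimes\rho(e^\varphi_{b^*,x})$. For any $\xi$, the endomorphism $e^\varphi_{\xi,x}-\sum_{b\in B_x}\xi(b)e^\varphi_{b^*,x}$ kills $u$, so it lies in $\ker\rho$. Therefore
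$$(\xi\otimes1)\,\varphi^\flat(x\otimes1)=\rho(e^\varphi_{\xi,x})\quad\text{for all }\xi.\tag{5}$$
Equation (5) determines $\varphi^\flat(x\otimes1)$. It shows that this element is additive in $x$ and in $\varphi$, and equals $x\otimes1$ when $\varphi$ is the identity. Extend $\varphi^\flat$ right $\mathbb D$-linearly.

*Composites.* Let $\psi:Y'\to Y''$ be triangular and $\xi\in\operatorname{Hom}(V'',\mathbb Z)$. By (4), the endomorphisms
$$e^{\psi\varphi}_{\xi,x}\qquad\text{and}\qquad\sum_{b\in B_x}e^\psi_{\xi,b}\,e^\varphi_{b^*,x}$$
agree on $u$. So they have the same image under $\rho$, and (5) gives $(\psi\varphi)^\flat=\psi^\flat\varphi^\flat$.

*Vanishing.* If $\varphi(Y)\subseteq T'$, then $\bar\varphi=0$ and hence $\varphi^\flat=0$. Suppose instead that $\varphi(T)=0$. Then $\varphi\tau_0(u\otimes x)=\varphi\tau_{2k+1}(u_{2k+1}\otimes x)$ by (1). By (2), we get $(e^\varphi_{\xi,x}u)_{2k}=b_k(u_{2k+1})$ for almost all $k$, where
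$$b_k(z)=(1\otimes\xi)\big((\varphi\tau_{2k+1}(z\otimes x))(s_{2k})\big).$$
Now $(*)$ and (5) give $\varphi^\flat=0$.

*Admissibility.* Suppose $\theta_{\mathcal U,i}(x)=0$. The set
$$X=\{k:\ \theta_{k,i}(x)=0\text{ and }\theta'_{k,i}(b)=\theta'_{\mathcal U,i}(b)\text{ for all }b\in B_x\}$$
belongs to $\mathcal U$. For $k\in X$, the element $\tau_0(u\otimes x)-\tau_{2k+1}(u_{2k+1}\otimes x)$ of $T$ vanishes at $(k,i)$ and at every $t\ge s_{2k+1}$. These are all the elements $t\ge(k,i)$. Hence (3) gives
$$(\varphi\tau_0(u\otimes x))(k,i)=(\varphi\tau_{2k+1}(u_{2k+1}\otimes x))(k,i).$$

Let $\zeta\in\operatorname{Hom}(V'^\circ,\mathbb Z)$ and $\xi=\zeta\theta'_{\mathcal U,i}$, and apply $1\otimes\zeta$ to both sides. By (2) and (4), the left side becomes $(e^\varphi_{\xi,x}u)_{2k}$ for almost all $k\in X$. The right side becomes the image of $u_{2k+1}$ under a homomorphism $N_{2k+1}\to N_{2k}$. By $(*)$, the element $\rho(e^\varphi_{\xi,x})$ vanishes in $D_{\mathcal U}$. Since $\zeta$ is arbitrary and $V'^\circ$ is free, (5) gives $(\theta'_{\mathcal U,i}\otimes1)\varphi^\flat_{\mathcal U}(x\otimes1)=0$. ∎

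## 4. Gluing ladders

We use Shelah's club guessing theorem [S2, Ch. III]; see also [AM, Theorem 2.17].

> Let $\kappa\ge\aleph_2$ be regular. There are strictly increasing cofinal maps $c_\delta:\omega\to\delta$, for the ordinals $\delta<\kappa$ of cofinality $\omega$, such that every club of $\kappa$ contains the range of some $c_\delta$.

Put $\kappa=\nu^{++}$, and choose parameters in one of two ways.

* **Setting I** ($\nu=\aleph_0$): $\ d=1,\ r=1,\ \mu=\aleph_1,\ \kappa_1=\kappa$.
* **Setting II** ($\nu>\aleph_0$): $\ d=2,\ r=8,\ \mu=\nu,\ \kappa_1=\kappa,\ \kappa_2=\nu^+$.

In both settings, each $\kappa_j$ $(1\le j\le d)$ is regular, at least $\aleph_2$, and greater than $\mu$. Fix a club guessing sequence $(c^j_\delta)$ on each $\kappa_j$. From now on, patterns have rank at most $\mu$, so the modules $Y$ are $\mu$-generated.

Let $\ell_1:\Omega\to\omega$ be the lexicographic enumeration. Let $\ell_2$ be the enumeration obtained from it by reversing $(k,1),\dots,(k,r)$ in every block. In both settings,
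$$s\le t\iff\ell_j(s)\le\ell_j(t)\text{ for all }j\le d.\tag{6}$$

Put
$$\Pi=(\Omega\cup\{*\})\times\prod_{j\le d}\kappa_j,\qquad\Lambda=\prod_{j\le d}\{\gamma<\kappa_j:\operatorname{cf}\gamma=\omega\}.$$
For $a\in\Pi\cup\Lambda$, write $a_j$ for its coordinate in $\kappa_j$. Order $\Lambda$ coordinatewise. The *ladder* of $\delta\in\Lambda$ consists of the points
$$p^\delta(s)=\big(s,\ (c^j_{\delta_j}(\ell_j(s)))_{j\le d}\big)\in\Pi\qquad(s\in\Omega).$$
Distinct ladders have finite intersection, since in some coordinate they converge to different ordinals.

Let $\mathbf V$ be a pattern. For $p=(s,\dots)\in\Pi$ put $T_p=T_s$, where $T_*=R$. Let $\iota_\delta:Y\to\prod_{p\in\Pi}T_p$ place $y(s)$ at $p^\delta(s)$ and zero elsewhere. Define
$$K(\mathbf V)=\bigoplus_{p\in\Pi}T_p+\sum_{\delta\in\Lambda}\iota_\delta(Y)\ \subseteq\ \prod_{p\in\Pi}T_p .$$
This module is $\kappa$-generated, and its elements have countable support. Since the ladders are almost disjoint, restriction to the ladder of $\delta$ defines a homomorphism $\operatorname{res}_\delta:K(\mathbf V)\to Y$, with $\operatorname{res}_\delta\iota_\delta=1$.

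The points $(*,\dots)$ contribute a direct summand $R^{(\kappa)}$, and the rest of the construction is additive in $\mathbf V$. Hence
$$K(\mathbf V\oplus\mathbf V')\cong K(\mathbf V)\oplus K(\mathbf V'),\qquad K(\mathbf V)\oplus R^{(\kappa)}\cong K(\mathbf V).\tag{7}$$

**Proposition 7.** *Let $f:K(\mathbf V)\to K(\mathbf V')$ and $g:K(\mathbf V')\to K(\mathbf V)$ be homomorphisms with $gf=1$. Then there are admissible maps $\Phi:V\otimes\mathbb D\to V'\otimes\mathbb D$ and $\Psi:V'\otimes\mathbb D\to V\otimes\mathbb D$ with $\Psi\Phi=1$. If also $fg=1$, they can be chosen with $\Phi\Psi=1$ as well.*

*Proof.* For $p\in\Pi$, let $Z(p)\subseteq\Pi$ be the union of the supports of the elements of $f(T_p)$ and $g(T'_p)$. For $\varepsilon\in\Lambda$, define $Z(\varepsilon)$ in the same way from $f\iota_\varepsilon(Y)$ and $g\iota_\varepsilon(Y')$. Each of these sets has size at most $\mu$.

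*Choosing a ladder.* Fewer than $\kappa_1$ elements $a\in\Pi\cup\Lambda$ have any given value of $a_1$. So there is a club of $\gamma<\kappa_1$ such that, for all $a\in\Pi\cup\Lambda$,
$$a_1<\gamma,\ \ q\in Z(a)\quad\Longrightarrow\quad q_1<\gamma .$$
Choose $\delta_1$ so that this club contains the range of $c^1_{\delta_1}$.

If $d=2$, let $C=\operatorname{ran}(c^1_{\delta_1})\cup\{\delta_1\}$. Since $C$ is countable and $\mu<\kappa_2$, there is a club of $\gamma<\kappa_2$ such that, for all $a\in\Pi\cup\Lambda$,
$$a_1\in C,\ \ a_2<\gamma,\ \ q\in Z(a)\quad\Longrightarrow\quad q_2<\gamma .$$
Choose $\delta_2$ so that this club contains the range of $c^2_{\delta_2}$.

This defines $\delta\in\Lambda$. Put $\Pi_\delta=\{p\in\Pi:p_j<\delta_j\text{ for all }j\le d\}$. Then:

* **(i)** If $q\in Z(p^\delta(t))$, then $q_j<c^j_{\delta_j}(\ell_j(t)+1)$ for all $j\le d$. In particular, $q\in\Pi_\delta$.
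* **(ii)** If $a\in\Pi_\delta$, or if $a\in\Lambda$ and $a<\delta$, then $Z(a)$ meets the ladder of $\delta$ in a finite set.

Statement (i) is immediate from the choice of the clubs. In (ii), either $a_1<\delta_1$, or else $d=2$, $a_1=\delta_1$ and $a_2<\delta_2$. In the first case the ordinals $q_1$, for $q\in Z(a)$, are bounded below $\delta_1$. In the second case the ordinals $q_2$ are bounded below $\delta_2$. This proves (ii).

*Restricting to the ladder.* Write $\iota$ and $\operatorname{res}$ for $\iota_\delta$ and $\operatorname{res}_\delta$, for either pattern. By (i) and (6), the maps
$$\varphi=\operatorname{res}f\iota:Y\to Y',\qquad\psi=\operatorname{res}g\iota:Y'\to Y$$
are triangular.

Let $\pi$ set all coordinates outside $\Pi_\delta$ to zero. The ladder of $\varepsilon$ is contained in $\Pi_\delta$ if $\varepsilon\le\delta$, and meets $\Pi_\delta$ in a finite set otherwise. So $\pi$ is an endomorphism of $K(\mathbf V')$. From $gf=1$ we obtain $1_Y=\psi\varphi+h_1+h_2$, where
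$$h_1=\operatorname{res}g\,(\pi-\iota\operatorname{res})f\iota,\qquad h_2=\operatorname{res}g\,(1-\pi)f\iota .$$

By (i), $h_2(T)=0$. So $h_2$ is triangular, and hence so is $h_1=1-\psi\varphi-h_2$.

The map $\pi-\iota\operatorname{res}$ kills $\iota_\delta(Y')$. Evaluating it on the modules $T'_p$ and on the other $\iota_\varepsilon(Y')$ shows that its image lies in
$$\bigoplus_{p\in\Pi_\delta}T'_p+\sum_{\varepsilon<\delta}\iota_\varepsilon(Y').$$
By (ii), it follows that $h_1(Y)\subseteq T$.

Lemma 6 now gives $h_1^\flat=h_2^\flat=0$ and $\psi^\flat\varphi^\flat=1$. The choice of $\delta$ was symmetric in $f$ and $g$, so $fg=1$ likewise gives $\varphi^\flat\psi^\flat=1$. Take $\Phi=\varphi^\flat$ and $\Psi=\psi^\flat$. ∎

## 5. Encoding $A$-modules by patterns

Let $A$ and $\mathcal P$ be as in Theorem 4. We use the classical device of encoding an operator by its graph. A linear map $U\oplus U\to U'\oplus U'$ that respects the two coordinate subspaces and the diagonal has the form $F\oplus F$. It maps the graph of an operator $\eta$ into the graph of $\eta'$ exactly when $F\eta=\eta'F$.

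**Proposition 8.** *There is an assignment $P\mapsto\mathbf V(P)$ from $\mathcal P$ to patterns of rank at most $\mu$, preserving isomorphisms and finite direct sums, with the following property.*

*Let $\Phi$ be an admissible map from $\mathbf V(P)$ to $\mathbf V(P')$, and $\Psi$ one in the opposite direction, with $\Psi\Phi=1$. Then there are a division ring $D$ and $A\otimes D$-linear maps $F:P\otimes D\to P'\otimes D$ and $F':P'\otimes D\to P\otimes D$ with $F'F=1$. If $\Phi\Psi=1$, then also $FF'=1$.*

### Proof in Setting I

Here $A$ and $P$ are countable. Since $r=1$, we omit the index $i$.

Put $V^\circ=P\oplus P$ and consider its subgroups
$$P\oplus P,\quad P\oplus0,\quad0\oplus P,\quad\{(y,y):y\in P\},\quad\{(y,ya):y\in P\}\ \ (a\in A).$$
They are direct summands, indexed by a countable set of *labels* that does not depend on $P$. Assign a label to each $\alpha<\omega_1$ so that every label occurs uncountably often. Let $W_\alpha$ be the subgroup with the label of $\alpha$. Put $V=\bigoplus_{\alpha<\omega_1}W_\alpha$, and write $w^\alpha$ for the copy of $w\in W_\alpha$ in the summand $\alpha$.

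Fix an independent family $(X_\alpha)_{\alpha<\omega_1}$ of subsets of $\omega$. This means that any intersection of finitely many of them with the complements of finitely many others is infinite. Define $\mathbf V(P)$ by
$$\theta_k(w^\alpha)=\begin{cases}w&\text{if }k\in X_\alpha,\\0&\text{otherwise.}\end{cases}$$

Now let $\Phi,\Psi$ be given. We will choose an ultrafilter adapted to them. A *task* is a triple $(\Phi,c,w)$, where $c$ is a label and $w$ lies in the subgroup of $V^\circ$ labelled $c$, or a triple $(\Psi,c,w)$ defined likewise for $V'^\circ$. Enumerate the tasks by $j<\omega$, allowing repetitions.

Suppose task $j$ is $(\Phi,c,w)$ and $\alpha$ has label $c$. Let $h_j(\alpha)$ be the finite set of $\beta\ne\alpha$ such that $\Phi(w^\alpha\otimes1)$ has a nonzero component in $W'_\beta\otimes\mathbb D$. Make the same definition for tasks involving $\Psi$. By the $\Delta$-system lemma, there are an uncountable set $U_j$ of ordinals with label $c$ and a finite set $\Delta_j$ such that
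$$h_j(\alpha)\cap h_j(\alpha')=\Delta_j\quad\text{for distinct }\alpha,\alpha'\in U_j .$$

Choose $\alpha_j\in U_j$ recursively so that
$$\alpha_j\notin\bigcup_{n<\omega}\Delta_n\cup\bigcup_{n<j}h_n(\alpha_n),\qquad\alpha_n\notin h_j(\alpha_j)\ \text{ for } n<j .$$
The first condition excludes countably many candidates. The second excludes at most $j$, because $\alpha_n\notin\Delta_j$. So the recursion succeeds, and no $\alpha_n$ belongs to any $h_j(\alpha_j)$.

By independence, there is a nonprincipal ultrafilter $\mathcal U$ that contains every $X_{\alpha_j}$ and contains no $X_\beta$ with $\beta\in\bigcup_jh_j(\alpha_j)$. Put $D=D_{\mathcal U}$.

Some $\alpha_j$ has the label of the whole group $P\oplus P$, so $\theta_{\mathcal U}$ and $\theta'_{\mathcal U}$ are surjective. By right exactness of the tensor product and admissibility, $\Phi_{\mathcal U}$ induces a $D$-linear map $\tilde F:V^\circ\otimes D\to V'^\circ\otimes D$ with
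$$\tilde F(\theta_{\mathcal U}\otimes1)=(\theta'_{\mathcal U}\otimes1)\Phi_{\mathcal U}.$$
If task $j$ is $(\Phi,c,w)$, then
$$\tilde F(w\otimes1)=(\theta'_{\mathcal U}\otimes1)\,\Phi_{\mathcal U}(w^{\alpha_j}\otimes1)\in W'_{\alpha_j}\otimes D,$$
since $\theta'_{\mathcal U}$ kills the summands indexed by $h_j(\alpha_j)$. Thus $\tilde F$ respects all the labelled subspaces. It follows that $\tilde F=F\oplus F$ with $F$ linear over $A\otimes D$.

In the same way $\Psi$ induces $F'$. The identities $\Psi\Phi=1$ and, when assumed, $\Phi\Psi=1$ pass to the induced maps. ∎

### Proof in Setting II

Fix a nonprincipal ultrafilter $\mathcal U$ in advance. Put $D=D_{\mathcal U}$, and let $\Bbbk$ be its prime field. We use the following special case of the theorem of Göbel and May [GM].

> For every field $\Bbbk$ and infinite cardinal $\nu$, there is a $\nu$-dimensional $\Bbbk$-space $H_\Bbbk$ with four subspaces $H_1,\dots,H_4$ such that every endomorphism preserving all four is a scalar.

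We first lift these data to $\mathbb Z$. Fix a basis $\mathcal B$ of $H_\Bbbk$. Choose $\mathcal B_i\subseteq\mathcal B$ spanning a complement of $H_i$, and let $\bar\sigma_i$ be the projection onto that complement with kernel $H_i$. Put $H^\circ=\mathbb Z^{(\mathcal B)}$.

* If $\Bbbk=\mathbb F_p$, put $H=H^\circ$. Lift $\bar\sigma_i$ to a projection $\sigma_i$ of $H$ onto $\mathbb Z^{(\mathcal B_i)}$.
* If $\Bbbk=\mathbb Q$, put $H=\bigoplus_{b\in\mathcal B}\mathbb Zn_bb$, where the positive integers $n_b$ satisfy $\bar\sigma_i(n_bb)\in H^\circ$ for all $i$. Let $\sigma_i$ be the restriction of $\bar\sigma_i$.

In both cases $H$ is free of rank $\nu$, and $H\otimes\Bbbk=H^\circ\otimes\Bbbk=H_\Bbbk$. The map $\sigma_i:H\to H^\circ$ induces $\bar\sigma_i$, and the image of $\ker\sigma_i$ spans $H_i$.

Fix a surjection $b\mapsto a_b$ from a basis of $H$ onto $A$. For $P\in\mathcal P$, define an endomorphism $\eta$ of $H\otimes P$ by $\eta(b\otimes y)=b\otimes ya_b$. Put
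$$V=(H\otimes P)\oplus(H\otimes P),\qquad V^\circ=(H\otimes P)\oplus(H^\circ\otimes P).$$
Let the eight maps $\theta_{k,i}=\theta_i$, which do not depend on $k$, send $(v,w)$ to
$$v,\quad w,\quad w-v,\quad w-\eta v,\quad(\sigma_1\otimes1)v,\ \dots,\ (\sigma_4\otimes1)v .$$
This defines $\mathbf V(P)$.

For each $i$, the kernel of $\theta_i\otimes1_D$ is spanned over $D$ by the image of $\ker\theta_i$. So for admissible $\Phi$, the map $\Phi_{\mathcal U}$ respects all eight kernels. Write $P_D=P\otimes D$. The first four kernels show that $\Phi_{\mathcal U}=\tilde F\oplus\tilde F$, where
$$\tilde F:H_\Bbbk\otimes_\Bbbk P_D\to H_\Bbbk\otimes_\Bbbk P'_D$$
satisfies $\tilde F\eta=\eta'\tilde F$. The last four show that $\tilde F$ maps $H_i\otimes_\Bbbk P_D$ into $H_i\otimes_\Bbbk P'_D$.

Fix $y\in P_D$. For every $\Bbbk$-linear functional $\xi$ on $P'_D$, the endomorphism $h\mapsto(1\otimes\xi)\tilde F(h\otimes y)$ of $H_\Bbbk$ preserves the four subspaces. It is therefore a scalar. Hence there is a unique $F(y)\in P'_D$ with $\tilde F(h\otimes y)=h\otimes F(y)$ for all $h$.

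The map $F$ is $D$-linear. The relation $\tilde F\eta=\eta'\tilde F$ gives $F(ya_b)=F(y)a_b$ for every $b$, so $F$ is $A\otimes D$-linear. In the same way $\Psi$ induces $F'$, and the required identities follow. ∎

### Proof of Theorem 4

Put $M(P)=K(\mathbf V(P))\oplus R^{(\lambda)}$. Since $\lambda\ge\kappa$, this module has the stated cardinality and number of generators. Part 1 follows from (7).

For part 2, let $f:M(P)\to M(P')$ and $g:M(P')\to M(P)$ satisfy $gf=1$, and also $fg=1$ in the isomorphism case. Closing off in $\omega$ steps gives a set $J\subseteq\lambda$ of size $\kappa$ such that $f$ and $g$ restrict to maps between
$$K(\mathbf V(P))\oplus R^{(J)}\qquad\text{and}\qquad K(\mathbf V(P'))\oplus R^{(J)} .$$
By (7), these modules are isomorphic to $K(\mathbf V(P))$ and $K(\mathbf V(P'))$. Now apply Propositions 7 and 8. ∎

## 6. Proof of Theorem 1

We need one ring $A$ that realizes $S$ after tensoring with any division ring. We use Bergman's universal construction [B2], in the form given by Ara and Goodearl [AG].

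Let $I=S\times\{0,1,2\}$, and let $v:I\to S$ be the projection. A *relation* is a pair $j=(a,G)$, where $a\in I$, the set $G\subseteq I\setminus\{a\}$ has one or two elements, and $v(a)=\sum_{b\in G}v(b)$.

Let $A$ be the ring, without an imposed unit, with the following presentation. There are orthogonal idempotents $e_a$ $(a\in I)$. For each relation $j=(a,G)$ and each $b\in G$ there are generators $x_{jb}=e_ax_{jb}e_b$ and $y_{jb}=e_by_{jb}e_a$, subject to
$$y_{jb}x_{jb}=e_b,\qquad y_{jb}x_{jb'}=0\ \ (b\ne b'),\qquad\sum_{b\in G}x_{jb}y_{jb}=e_a .$$
This is the Leavitt path algebra over $\mathbb Z$ of a separated graph. Its additive group is free [AG, Corollary 2.8 and Remark 2.9], and $|A|\le\nu$.

Put $P_s=e_{(s,0)}A\in\mathcal P$. Each relation gives $e_aA\cong\bigoplus_{b\in G}e_bA$. The relations with $|G|=1$ show that $e_{(s,i)}A\cong P_s$. The relation with $a=(s+t,0)$ and $G=\{(s,1),(t,2)\}$ then gives $P_{s+t}\cong P_s\oplus P_t$.

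**Lemma 9.** *Let $D$ be a division ring. If $P_s\otimes D\cong P_t\otimes D$ as right $A\otimes D$-modules, then $s=t$. If $P_s\otimes D$ is isomorphic to a direct summand of $P_t\otimes D$, then $t=s$ or $t\in s+S$.*

*Proof.* Write $\mathcal V(B)$ for the monoid of isomorphism classes of finitely generated projective right $B$-modules. We use Bergman's coproduct theorem [B1, §2].

> Let $B_0$ be a semisimple artinian ring, and let $B$ be the coproduct over $B_0$ of rings $B_j$ containing $B_0$ as a unital subring. Then $\mathcal V(B)$ is the pushout, in commutative monoids, of the maps $\mathcal V(B_0)\to\mathcal V(B_j)$.

Let $E\subseteq I$ be finite, and let $J$ be a nonempty finite set of relations involving only elements of $E$. Let $A_{E,J}$ be the ring given by the corresponding part of the presentation. It has unit $\sum_{a\in E}e_a$. The ring $A\otimes D$ is the direct limit of the rings $B_{E,J}=A_{E,J}\otimes D$.

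Comparing presentations shows that $B_{E,J}$ is the coproduct over $D^E$ of the rings $B_j=B_{E,\{j\}}$, for $j\in J$. For $j=(a,G)$ we have
$$B_j\cong D^{E\setminus(G\cup\{a\})}\times\prod_{b\in G}M_2(D),$$
where the factor indexed by $b$ has matrix units $x_{jb}y_{jb},\ x_{jb},\ y_{jb},\ e_b$. In particular, $D^E$ embeds in $B_j$. The monoid $\mathcal V(B_j)$ is free on the classes $[e_b]$ with $b\in E\setminus\{a\}$, and $[e_a]=\sum_{b\in G}[e_b]$.

Let $S^0$ be $S$ with a new neutral element adjoined. The assignment $[e_b]\mapsto v(b)$, for $b\in E$, defines compatible homomorphisms from $\mathcal V(D^E)$ and from each $\mathcal V(B_j)$ to $S^0$. By Bergman's theorem, it extends to a homomorphism
$$\hat v:\mathcal V(B_{E,J})\to S^0 .$$

Put $e=e_{(s,0)}$ and $e'=e_{(t,0)}$. Suppose $P_s\otimes D$ is isomorphic to a direct summand of $P_t\otimes D$. Then there are $x=e'xe$ and $y=eye'$ in $A\otimes D$ with $yx=e$. In the isomorphism case we can also require $xy=e'$. These finitely many equations already hold in some $B_{E,J}$. There we have $[e']=[e]+[e'-xy]$, so
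$$t=s+\hat v([e'-xy]).$$
Both assertions follow. ∎

Apply Theorem 4 to $A$, and put $M_s=M(P_s)$. Part 1 of Theorem 1 follows from $P_{s+t}\cong P_s\oplus P_t$. It implies the "if" direction of part 3. The "only if" directions of parts 2 and 3 follow from Theorem 4(2) and Lemma 9. ∎

## 7. Limits of the theorem

**Only the number of generators can be bounded independently of $R$.** Given an infinite cardinal $\lambda$, let $R$ be the tensor product over a field of $\lambda^+$ copies of the Leavitt algebra
$$\langle x_1,x_2,y_1,y_2\mid y_ix_j=\delta_{ij},\ x_1y_1+x_2y_2=1\rangle .$$
Then $R\ne0$ and $R\cong R^2$ as modules. So $R$ is not left artinian, and hence not left pure semisimple.

A module $M$ with at most $\lambda$ generators and relations has the form $R\otimes_{R_0}M_0$, where $R_0$ is generated by at most $\lambda$ of the tensor factors. Take $x_1,x_2$ from another factor. Then $a\mapsto(ax_1,ax_2)$ is an isomorphism $R\to R^2$ of $(R,R_0)$-bimodules, so $M\cong M^2$. Thus the modules in Theorem 1 cannot in general be chosen $\lambda$-presented when $\lambda<|R|$. They are automatically $\lambda$-presented when $\lambda\ge|R|$.

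**The bound $\aleph_2$ is not claimed to be optimal.** I do not know whether it can be lowered to $\aleph_1$ or $\aleph_0$ in Corollaries 2 and 3 for all rings. Finitely generated modules do not suffice, since they satisfy the Krull–Schmidt theorem over every left artinian ring.
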